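\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fa{{\mathfrak a}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fs{{\mathfrak s}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}
\title{RANK AND NILPOTENCY CLASS OF THE SOLVABLE QUOTIENTS OF ORBIFOLD K\"AHLER GROUPS}
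\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

$\bullet$ This text gives an effective form of the following theorem of Campana [Ca 09, Theorem 4.1]. Let $(X\vert\Delta)$ be a smooth compact K\"ahler geometric orbifold with finite multiplicities. The solvable quotients of the finite index subgroups of $\pi_1(X\vert\Delta)$ are all virtually nilpotent exactly when no finite orbifold-\'etale cover of $(X\vert\Delta)$ maps onto a hyperbolic orbifold curve.

For $\Delta=0$ this is due to Delzant [De 10], after partial results in [AN 99], [Ca 01] and [Bru 03]. The quasi-projective case is treated in [Rog 24]; see also [Li 26]. These results are qualitative, and they leave two questions open:

\medskip

1. How large can these virtually nilpotent quotients be, and how large is their nilpotency class?

2. Can the size of a single {\it nilpotent} quotient force a fibration, on $X$ itself?

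\medskip

The only explicit bounds known to us concern metabelian quotients. They are due to Aprodu, Farkas, Papadima, Raicu and Weyman ([AFPRW 19], [AFPRW 22]; see \ref{afprw} below). We treat every derived length. Write $h$ for the Hirsch length and $\nu$ for the nilpotency class, and put $\exp_0(x):=x$, $\exp_{k+1}(x):=e^{\exp_k(x)}$. The results are the following.

\medskip

1. Under Campana's hypothesis, a solvable quotient of derived length at most $\ell$ (with $\ell\geq 2$) has, modulo a finite normal subgroup, a torsion-free nilpotent normal subgroup $N$ of index at most $3^{b^2}$, where $b:=b_1(N)$, such that
$$h(N)\leq \exp_{\ell-1}(4b),\qquad \nu(N)\leq \exp_{\ell-2}(21b).\eqno(*)$$
The bounds depend neither on $X$, nor on its dimension, nor on $\Delta$ (theorem \ref{main}).

2. For torsion-free nilpotent quotients no hypothesis on the covers is needed. One such quotient violating $(*)$ forces $X$ itself to fibre over a curve of genus at least $2$ (theorem \ref{nocover}). A similar bound for $h$ holds for quasi-projective manifolds (theorem \ref{log}).

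3. The main new ingredient is an inequality valid in every finitely generated nilpotent group. If $r_k$ is the rank of $D^kN/D^{k+1}N$, then
$$r_{k+1}\leq r_k^{\,6r_k}\qquad\hbox{for all } k\geq 1$$
(\S\ref{derived}). There is no such bound for $k=0$. So the metabelian quotient, which is the part seen by the Green-Lazarsfeld set, controls the whole derived series.

4. Geometry enters the proof of $(*)$ only through the Castelnuovo-de Franchis condition: two independent classes of degree one have a non-zero cup product. Among the nilpotent groups satisfying this condition, both towers in $(*)$ have the optimal height. Indeed there are examples with $h(N)\geq\exp_{\ell-1}(b/4)$ for all $\ell\geq 2$ and $b\geq 15$ (\S\ref{opt}).

\medskip

We do not know whether such towers are attained by K\"ahler groups. In the K\"ahler class we only show, in the setting of 2, that the class can be $2^\ell-1$ with $b$ fixed (\S\ref{stover}).

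\medskip

{\bf Origin of the methods.} The use of a trace over a truncated power series ring (lemma \ref{trace}) is borrowed from Gabber's proof of the integrability of characteristics [Ga 81]. The lower bound is the Golod-Shafarevich inequality [GS 64], applied to algebras with $2b-3$ relations like the extremal ones of [AFPRW 19]. An early relative of 3 is Blackburn's theorem that a two-generator derived subgroup of a finite $p$-group has class at most $2$ [Bl 57].

\section{Reminders on geometric orbifolds and nilpotent groups.}

\subsection{Orbifolds and their coverings}\label{orb}

We follow [Ca 09, \S2]. Here $X$ is a compact connected K\"ahler manifold, and $\Delta=\sum_j(1-1/m_j)D_j$ has normal crossing support and integral finite multiplicities $m_j$. We call $(X\vert\Delta)$ a {\it smooth K\"ahler orbifold}. Its group $G:=\pi_1(X\vert\Delta)$ is obtained from $\pi_1(X-{\rm Supp}(\Delta))$ by killing the $m_j$-th power of a meridian of each $D_j$.

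A subgroup $G'$ of finite index in $G$ corresponds to a finite orbifold-\'etale cover $(X'\vert\Delta')$. The space $X'$ has quotient singularities, and it has a K\"ahler resolution $Y'$ with $\pi_1(Y')=\pi_1(X')$. The kernel of the surjection $G'\to\pi_1(Y')$ is generated by torsion elements ([Ca 09, \S\S2.2, 2.3, 3.2]). Therefore {\it every torsion-free quotient of $G'$ is a quotient of $\pi_1(Y')$}. For $G'=G$ we take $Y'=X$.

\begin{theorem}\label{campana} {\rm ([Ca 09, Theorem 4.1])} The following are equivalent:

1. No finite orbifold-\'etale cover of $(X\vert\Delta)$ has an orbifold morphism onto a hyperbolic orbifold curve.

2. All solvable quotients of all finite index subgroups of $G$ are virtually nilpotent.
\end{theorem}

\subsection{Nilpotent groups and Lie algebras}\label{nil}

For a group or a Lie algebra, $C^s$ denotes the lower central series and $D^k$ the derived series, with $C^1\fg=D^0\fg=\fg$. Lie algebras are complex unless stated otherwise.

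A finitely generated torsion-free nilpotent group $N$ has a (complexified) Malcev Lie algebra $\fn$. It has dimension $h(N)$, and the same class and derived length as $N$. The rank of $D^kN/D^{k+1}N$ is $\dim D^k\fn/D^{k+1}\fn$. The cohomology algebras $H^*(N,\bC)$ and $H^*(\fn)$ are isomorphic [No 54]. Every nilpotent Lie algebra of finite dimension defined over $\bQ$ comes from such a group.

The algebra $\gr\fn:=\bigoplus_s C^s\fn/C^{s+1}\fn$ is graded and generated in degree one. It has the same dimension, class and abelianisation as $\fn$, and its derived length is at most that of $\fn$. Moreover $\fn/C^3\fn\cong\gr\fn/C^3\gr\fn$.

\subsection{Resonance and morphisms onto curves}

\begin{definition} A Lie algebra is {\bf non-resonant} if it does not surject onto the Heisenberg algebra of dimension $3$.
\end{definition}

This property passes to quotients. It depends only on $\fn/C^3\fn$, so it also passes from $\fn$ to $\gr\fn$. A surjection onto the Heisenberg algebra is given by linear forms $\xi,\eta,\zeta$, where $\xi$ and $\eta$ are independent and vanish on $D\fn$, and $\zeta([x,y])=(\xi\wedge\eta)(x,y)$.

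Let $\fg$ be graded and generated by $V=\fg_1$, and let $K$ be the kernel of the bracket $\Lambda^2V\to\fg_2$. Then $\fg$ is non-resonant if and only if no non-zero form $\xi\wedge\eta\in\Lambda^2V^*$ vanishes on $K$. If $\dim V\leq3$, every element of $\Lambda^2V^*$ is decomposable, so a non-resonant $\fg$ is abelian.

\begin{lemma}\label{cdf} Let $Y$ be a compact K\"ahler manifold with no fibration onto a curve of genus at least $2$. Then the Lie algebra of any torsion-free nilpotent quotient $N$ of $\pi_1(Y)$ is non-resonant.
\end{lemma}

{\bf Proof:} Given $\xi,\eta,\zeta$ as above, $\xi\wedge\eta$ is a coboundary. So $\xi\cup\eta=0$ in $H^2(N,\bC)$. By pull-back we get two independent classes in $H^1(Y,\bC)$ with zero cup product. By the isotropic subspace theorem [Cat 91], such a pair gives a fibration onto a curve of genus at least $2$. $\square$

\begin{theorem}\label{afprw} {\rm ([AFPRW 19], [AFPRW 22])} Let $\fg$ be a non-resonant graded Lie algebra generated by $V=\fg_1$, with $b:=\dim V\geq3$. Then $\fg/D^2\fg$ vanishes in degrees $\geq b-1$.
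\end{theorem}

These papers state the result as the vanishing of the Koszul module $W(V,K)$ in degrees $\geq b-3$. If $\ff$ is the Lie algebra with generators $V$ and relations $K$, this module is $D\ff/D^2\ff$ with degrees shifted by $2$ [PS 04]; and $\fg$ is a quotient of $\ff$.

\subsection{Fitting ideals and integral closure}\label{comm}

For a module $M$ with $m$ generators over a noetherian ring, $\Fitt(M)$ is the ideal of $m\times m$ minors of a presentation matrix. It commutes with base change, and $\Ann(M)^m\subset\Fitt(M)\subset\Ann(M)$ [E 95, \S20.2]. Over $\bC\{t\}$, a module of finite length $n$ has Fitting ideal $(t^n)$.

Let $F$ be an ideal of $\mathcal O_e:=\bC\{a_1,\dots,a_e\}$, with $e\geq1$, and let $f\in\mathcal O_e$. If $\gamma^*f\in(\gamma^*F)\bC\{t\}$ for every analytic arc $\gamma:(\bC,0)\to(\bC^e,0)$, then $f$ is integral over $F$ [LT 08]. The Brian\c con-Skoda theorem [BS 74] then gives $f^e\in F$.

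\section{The derived series of a nilpotent Lie algebra.}\label{derived}

\subsection{Ideals contained in the derived algebra}

A nilpotent Lie algebra with $d$ generators can have an arbitrarily large metabelian quotient. This is no longer so if it is an ideal of a nilpotent Lie algebra $\fg$ and lies in $D\fg$.

\begin{theorem}\label{ideal} Let $\fg$ be a nilpotent Lie algebra of finite dimension, let $\fh\subset D\fg$ be an ideal of $\fg$, and put $d:=\dim\fh/D\fh$. If $d\geq2$, then:

1. $\dim D\fh/D^2\fh\leq d^{6d}$.

2. $\nu(\fh/D^2\fh)\leq d^{12}$.

\noindent (If $d\leq1$, then $\fh$ is abelian.)
\end{theorem}

{\bf Proof:} Put $\fa:=\fh/D\fh$, $S:=\Sym(\fa)$, $\fm:=\fa S$ and $M:=D\fh/D^2\fh$. The adjoint action makes $M$ an $S$-module of finite dimension, killed by a power of $\fm$. Since $\fh$ is generated by $d$ elements, $M$ is generated by their $m:=d(d-1)/2$ brackets.

The algebra $\fg$ acts on $\fa$, hence on $S$ by derivations. It also acts on $M$, and
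$$x(fu)=x(f)u+f\,x(u)\qquad(x\in\fg,\ f\in S,\ u\in M).$$
In particular the ideal $I:=\Ann_S(M)$ is stable under $\fg$. Define $\fa_0:=\fa$ and $\fa_{j+1}:=[\fg,\fa_j]$. The action is nilpotent, so $\fa_d=0$. Let $J:=\fa_1S$.

We have to bound the ring $A:=S/I$. This is done in three steps:

1. A trace argument bounds certain modules in one variable (lemma \ref{trace}).

2. Testing on arcs then bounds $A$ modulo $J$ (lemma \ref{central}).

3. The action of $\fg$ carries this bound over to all of $A$ (lemma \ref{spread}).

\begin{lemma}\label{trace} Let $P$ be a $\bC\{t\}$-module generated by $m$ elements, and let $z\in\bC\{t\}$ have finite order $v\geq1$. Assume that multiplication by $z$ on $P$ is a sum of commutators of $\bC\{t\}$-linear endomorphisms. Then $P$ has length at most $v\,m(m+1)/2$.
\end{lemma}

{\bf Proof of \ref{trace}:} The integers $m_i:=\dim t^iP/t^{i+1}P$ are non-increasing, and $m_0\leq m$. Suppose that $m_i=m_{i+v}>0$. The module $P':=t^iP/t^{i+v+1}P$ has $m_i$ generators and length $(v+1)m_i$. It is therefore free of rank $m_i$ over $\bC\{t\}/(t^{v+1})$.

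Every endomorphism of $P$ induces one of $P'$. So $z$ is a sum of commutators on $P'$, and its trace $m_iz$ vanishes modulo $t^{v+1}$. This contradicts the fact that $z$ has order $v$. Hence $m_{i+v}\leq m_i-1$ whenever $m_i>0$, and $\sum_im_i\leq v(m+(m-1)+\dots+1)$. $\square$

\begin{lemma}\label{central} Put $E:=d^5$. Then $\fm^E\subset I+J$.
\end{lemma}

{\bf Proof of \ref{central}:} Let $a_1,\dots,a_e$ be a basis of $\fa/\fa_1$, so that $1\leq e\leq d$. Put $\bar S:=S/J=\bC[a_1,\dots,a_e]$ and $\bar M:=M/JM$. Each $x\in\fg$ maps $S$ into $J$, so it acts on $\bar M$ by an $\bar S$-{\it linear} endomorphism. Each $a_i$ lifts to an element of $\fh\subset D\fg$, which is a sum of brackets in $\fg$. Thus multiplication by $a_i$ on $\bar M$ is a sum of commutators of $\bar S$-linear endomorphisms.

We may regard $\bar M$ as an $\mathcal O_e$-module. Let $F$ be its Fitting ideal, and put $\mu:=m(m+1)/2\leq d^4$. Take a non-constant arc $\gamma$. Let $v$ be the least order of the functions $\gamma^*a_i$, and let $z$ be one of them of order $v$. Lemma \ref{trace} applies to $z$ and $P:=\bar M\otimes_{\mathcal O_e}\bC\{t\}$. It shows that $(\gamma^*F)\bC\{t\}=\Fitt(P)$ contains $t^{v\mu}$. So this ideal contains $\gamma^*(a^\mu)$ for every linear combination $a$ of the $a_i$. The same is trivially true for the constant arc.

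By \S\ref{comm}, $a^{e\mu}\in F$. These powers span the homogeneous polynomials of degree $e\mu$, and $e\mu\leq E$. The ideal $\Fitt_{\bar S}(\bar M)$ contains a power of $\fm\bar S$, so it equals $F\cap\bar S$, and it therefore contains $\fm^E\bar S$. Finally, it is the image in $\bar S$ of $\Fitt_S(M)\subset I$. $\square$

\begin{lemma}\label{spread} We have $\dim A\leq E^d$, and $\fm^{E(d^2E-1)}\subset I$.
\end{lemma}

{\bf Proof of \ref{spread}:} Let $A_p$ be the ideal of $A$ generated by the products $u_1\cdots u_s$ with $u_i\in\fa_{j_i}$ and $\sum j_i\geq p$, the empty product being allowed for $p=0$. This is a finite multiplicative filtration, with $A_0=A$ and $A_1=JA$. Each $x\in\fg$ acts on $A$ as a derivation which maps $A_p$ into $A_{p+1}$. It induces a derivation $\delta_x$ of degree $1$ of the algebra $\gr A:=\bigoplus A_p/A_{p+1}$. This derivation is nilpotent, so $\exp(t\delta_x)$ is an automorphism of $\gr A$ for each $t\in\bC$.

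Let $B_j$ be the image of $\fa_j/\fa_{j+1}$ in $A_j/A_{j+1}$, and put $B:=\bigoplus_{j<d}B_j$. Then $\dim B\leq d$, the space $B$ generates the algebra $\gr A$, and $B_{j+1}=\sum_x\delta_x(B_j)$.

Consider the set $Z:=\{\beta\in B:\beta^E=0\}$. It contains $B_0$, by lemma \ref{central}. It is stable under all the $\exp(t\delta_x)$, so its linear span is stable under all the $\delta_x$. Hence $Z$ spans $B$. Thus $\gr A$ is generated by at most $d$ elements of $B$ whose $E$-th powers vanish. This gives $\dim A\leq E^d$.

These generators have components of degree at most $d-1$. So $\gr A$ vanishes in degrees greater than $d(d-1)(E-1)$, and $A_p=0$ for $p=d^2E-1$. Since $\fm^EA\subset A_1$, we get $\fm^{Ep}A=0$. $\square$

\medskip

We can now finish the proof of \ref{ideal}. First, $\dim M\leq m\dim A\leq d^{5d+2}\leq d^{6d}$. Next, the image of $C^{j+2}\fh$ in $\fh/D^2\fh$ is $\fm^jM$. It vanishes for $j=d^{12}-1\geq E(d^2E-1)$, which gives assertion 2. $\square$

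\begin{remark} The nilpotency of $\fg$ is needed. Any positively graded nilpotent algebra $\fh$ is the derived algebra of the solvable algebra obtained by adjoining its grading derivation.
\end{remark}

\subsection{Iteration}

\begin{corollary}\label{tower} Let $\fg$ be a nilpotent Lie algebra of finite dimension, and put $h_k:=\dim\fg/D^k\fg$. Assume that $h_2\leq e^{x/2}$, with $x\geq16$. Then $h_k^2\leq\exp_{k-1}(x)$ for $k\geq2$, and $h_k^{13}\leq\exp_{k-1}(x)$ for $k\geq3$.
\end{corollary}

{\bf Proof:} Let $k\geq2$ and $y:=\exp_{k-1}(x)\geq e^{16}$. Assume, by induction, that $h_k\leq\sqrt y$. Apply \ref{ideal} to $\fh=D^{k-1}\fg$, for which $d\leq h_k$. We get
$$h_{k+1}\leq\sqrt y+(\sqrt y)^{6\sqrt y}\leq(\sqrt y)^{7\sqrt y}.$$
Since $\sqrt y/\log y\geq e^8/16>46$, it follows that $13\log h_{k+1}\leq46\sqrt y\log y\leq y$. $\square$

\section{Solvable quotients of orbifold K\"ahler groups.}

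\subsection{The effective theorem}

Recall the inequalities of the introduction, for a torsion-free nilpotent group $N$ with $b:=b_1(N)$ and an integer $\ell\geq2$:
$$h(N)\leq \exp_{\ell-1}(4b),\qquad \nu(N)\leq \exp_{\ell-2}(21b).\eqno(*)$$

\begin{theorem}\label{main} Let $(X\vert\Delta)$ be a smooth K\"ahler orbifold. The following are equivalent:

1. No finite orbifold-\'etale cover of $(X\vert\Delta)$ has an orbifold morphism onto a hyperbolic orbifold curve.

2. Let $\ell\geq2$, and let $R$ be any quotient of derived length at most $\ell$ of a finite index subgroup of $\pi_1(X\vert\Delta)$. Then $R$ has a finite normal subgroup $T$, and $R/T$ has a torsion-free nilpotent normal subgroup $N$ which satisfies $(*)$ and has index at most $3^{b^2}$, where $b=b_1(N)$.

In that case $b$ is at most twice the irregularity of the cover defined by the inverse image of $N$.
\end{theorem}

The implication $2\Longrightarrow1$ is contained in \ref{campana}. For the converse we use \ref{campana} together with the two statements \ref{nonres} and \ref{index} below. The second one is standard.

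\begin{proposition}\label{nonres} Let $\fn$ be a non-resonant nilpotent Lie algebra of finite dimension, with $D^\ell\fn=0$, $\ell\geq2$, and $b:=\dim\fn/D\fn$. Then $\dim\fn\leq\exp_{\ell-1}(4b)$ and $\nu(\fn)\leq\exp_{\ell-2}(21b)$.
\end{proposition}

{\bf Proof (of \ref{nonres}):} By \S\ref{nil} we may replace $\fn$ by $\fg:=\gr\fn$. If $b\leq3$, then $\fg$ is abelian and the bounds are clear. Assume that $b\geq4$.

The $\Sym(\fg_1)$-module $D\fg/D^2\fg$ is generated by $\binom b2$ elements of degree $2$. By \ref{afprw}, only the monomials of degree at most $b-4$ act non-trivially on them. With the notation of \ref{tower}, this gives
$$h_2\leq b+\binom b2\binom{2b-4}{b}\leq b+\frac{b^24^b}{32}\leq5^b\leq e^{2b}.$$
So \ref{tower} applies with $x=4b$, and $\dim\fg=h_\ell\leq\exp_{\ell-1}(4b)$.

The class of $\fg$ is its top degree. If $\ell=2$, it is at most $b-2$, by \ref{afprw}. Let $\ell\geq3$, and put $\fh:=D^{\ell-2}\fg$, so that $D^2\fh=0$. The algebra $\fg/D\fh$ is generated in degree one and has dimension $h_{\ell-1}$, so its degrees are at most $h_{\ell-1}$. Thus $\fh$ is generated by at most $h_{\ell-1}$ homogeneous elements, each of degree at most $h_{\ell-1}$. By \ref{ideal}.2, its class is at most $h_{\ell-1}^{12}$. Hence
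$$\nu(\fg)\leq h_{\ell-1}^{13}.$$
For $\ell=3$ this is at most $5^{13b}\leq e^{21b}$. For $\ell\geq4$ it is at most $\exp_{\ell-2}(4b)$, by \ref{tower}. $\square$

\begin{lemma}\label{index} Let $\Gamma$ be a finitely generated virtually nilpotent group without non-trivial finite normal subgroups. Its largest nilpotent normal subgroup $N$ is torsion-free, and has index at most $3^{b^2}$, where $b=b_1(N)$.
\end{lemma}

{\bf Proof (of \ref{index}):} The torsion subgroup of $N$ is finite and normal in $\Gamma$, hence trivial. Let $N^+\supset N$ be the kernel of the action of $\Gamma$ on $N_{ab}/{\rm Torsion}\cong\bZ^b$.

Consider the torsion-free lower central series of $N$. Its successive quotients are torsion-free, and they are rationally quotients of tensor powers of $N_{ab}$. So $N^+$ acts trivially on them, and $N$ lies in a finite term of the upper central series of $N^+$. This term therefore has finite index. By Baer's theorem [Ro 96, 14.5.1], some $C^sN^+$ is finite. It is normal in $\Gamma$, hence trivial, and so $N^+=N$.

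The finite group $\Gamma/N$ thus embeds in $GL(b,\bZ)$. By Minkowski's lemma it embeds in $GL(b,\bZ/3\bZ)$. $\square$

\medskip

{\bf Proof of \ref{main}:} Assume 1. By \ref{campana}, $R$ is virtually nilpotent. Let $T$ be its largest finite normal subgroup, and let $N\subset R/T$ be given by \ref{index}. The inverse image $G'$ of $N$ has finite index in $\pi_1(X\vert\Delta)$. With the notation of \S\ref{orb}, $N$ is a quotient of $\pi_1(Y')$, so $b\leq2q(Y')$.

The manifold $Y'$ has no fibration onto a curve of genus at least $2$. Otherwise $G'$ would surject onto the free group of rank $2$, hence onto the free metabelian group of rank $2$, contrary to \ref{campana}. By \ref{cdf}, the Lie algebra of $N$ is non-resonant. Now $(*)$ follows from \ref{nonres}. $\square$

\begin{remark} One cannot replace $b$ by $b_1(X)$ in \ref{main}. The product of $n$ copies of $\mathbb P^1$, each with four points of multiplicity $2$, has $b_1=0$. Its group $(\bZ^2\rtimes\bZ/2\bZ)^n$ is metabelian, of Hirsch length $2n$.
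\end{remark}

\subsection{Nilpotent quotients, without passing to covers}

\begin{theorem}\label{nocover} Let $(X\vert\Delta)$ be a smooth K\"ahler orbifold. The following are equivalent:

1. $X$ has no fibration onto a curve of genus at least $2$.

2. For each $\ell\geq2$, every torsion-free nilpotent quotient $N$ of $\pi_1(X\vert\Delta)$ of derived length at most $\ell$ satisfies $(*)$.

Here $b=b_1(N)\leq2q(X)$.
\end{theorem}

{\bf Proof:} The implication $1\Longrightarrow2$ follows from \S\ref{orb}, \ref{cdf} and \ref{nonres}. If 1 fails, then $\pi_1(X\vert\Delta)$ surjects onto the free group of rank $2$. That group has torsion-free nilpotent metabelian quotients of every class, with $b=2$. $\square$

\begin{corollary} If $X$ has no fibration onto a curve of genus at least $2$, then every solvable quotient of $\pi_1(X\vert\Delta)$ which is residually torsion-free nilpotent is nilpotent.
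\end{corollary}

{\bf Proof:} By \ref{nocover}, its torsion-free nilpotent quotients have bounded class. $\square$

\subsection{The logarithmic case}

A quasi-projective manifold with no map onto a hyperbolic curve can have a resonant Lie algebra. A $\bC^*$-bundle of non-zero degree over an elliptic curve is an example. So \ref{afprw} is not available. However \ref{tower} only requires a bound for the metabelian quotient.

\begin{theorem}\label{log} Let $U$ be a smooth connected quasi-projective variety with no dominant morphism to a smooth curve of negative Euler characteristic. Assume that $b:=b_1(U)\geq2$. If $N$ is a torsion-free nilpotent quotient of $\pi_1(U)$ of derived length at most $\ell$, $\ell\geq2$, then
$$h(N)\leq\exp_{\ell-1}(16+6b\log b).$$
(If $b\leq1$, then $N$ is cyclic.)
\end{theorem}

{\bf Proof:} Put $\Gamma:=\pi_1(U)$. By [M 78], the complex Malcev algebra of $\Gamma$ is the completion of a graded Lie algebra $\fl$ with $b$ generators, of weights $1$ and $2$, and with homogeneous relations of weights at most $4$. These relations are combinations of brackets of length $2$, $3$ or $4$. The Lie algebra of $N$ is a quotient of $\fl$.

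We first check that $W:=D\fl/D^2\fl$ has finite dimension. By [A 97], each positive-dimensional component of the Green-Lazarsfeld set of $\Gamma$ through the trivial character comes from a morphism onto a curve of negative Euler characteristic. So there is no such component. Away from the trivial character, this set is the support of the finitely generated $\bC[\Gamma_{ab}]$-module $(D\Gamma/D^2\Gamma)\otimes\bC$. The localisation of this module at the trivial character thus has finite dimension. It follows that the nilpotent metabelian quotients of $\Gamma$ have bounded Hirsch length. In other words, $\dim\fl/(D^2\fl+C^s\fl)$ is bounded independently of $s$. As $\fl$ is positively graded, $\dim W$ is finite.

Now $W$ is a module over a polynomial ring in $b$ variables, generated by the $\binom b2$ brackets of the generators. Its relations are the Jacobi identities and the relations of $\fl$; their coefficients have degree at most $2$. So $\Fitt(W)$ is generated by polynomials of degree at most $b^2$, with finitely many common zeros. Then $b$ general linear combinations of these polynomials also have finitely many common zeros. By B\'ezout's theorem, $\Fitt(W)$ has codimension at most $b^{2b}$. Hence
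$$\dim\fl/D^2\fl\leq b+\binom b2b^{2b}\leq b^{3b}.$$
We conclude by \ref{tower}, with $x=16+6b\log b$. $\square$

\section{Optimality.}\label{opt}

\subsection{The height of the towers}

\begin{theorem}\label{lower} For each $b\geq15$ there is a quadratically presented Lie algebra $\ff$ over $\bQ$, with $b$ generators and with non-resonant complexification, such that the following holds. For every $\ell\geq2$, the quotient $\ff/D^\ell\ff$ is the Lie algebra of a finitely generated torsion-free nilpotent group $N$, and
$$h(N)\geq\exp_{\ell-1}(b/4),\qquad\nu(N)\geq\frac{\exp_{\ell-2}(b/4)}{\log b}.$$
\end{theorem}

So the largest dimension occurring in \ref{nonres} lies between $\exp_{\ell-1}(b/4)$ and $\exp_{\ell-1}(4b)$. Knowing in addition that $\fn$ is a quotient of a non-resonant quadratic algebra, as formality ensures in the K\"ahler case, does not lower the towers.

\medskip

{\bf Proof:} Let $V$ have the basis $x_1,\dots,x_b$. Let $K\subset\Lambda^2V$ be spanned by the $2b-3$ elements
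$$\rho_s:=\sum_{i<j,\ i+j=s}x_i\wedge x_j,\qquad3\leq s\leq2b-1,$$
and let $\ff$ be the Lie algebra with generators $V$ and relations $K$.

A plane in $V_\bC^*$ has a basis $\xi,\eta$ whose first non-zero coordinates have indices $i<j$. Then $(\xi\wedge\eta)(\rho_{i+j})=\xi_i\eta_j\neq0$. So $\ff_\bC$ is non-resonant. By \ref{nonres}, the truncations of the graded algebra $\fn_\ell:=\ff/D^\ell\ff$ have bounded dimension. Hence $\fn_\ell$ has finite dimension, is nilpotent, and comes from a group $N$.

For a graded space $H$, write $H(t):=\sum_j\dim(H_j)t^j$. Fix $\ell\geq1$. Let $\fh:=D^\ell\ff$, and let $\mathcal U$ be the enveloping algebra of $\fn_\ell$. The sequence
$$U\ff\otimes K\to U\ff\otimes V\to U\ff\to\bQ\to0$$
is exact, and $U\ff$ is free over $U\fh$. Applying $\bQ\otimes_{U\fh}-$ gives a complex
$$\mathcal U\otimes K\to\mathcal U\otimes V\to\mathcal U,$$
whose middle homology is $H_1(\fh)=\fh/D\fh$. Therefore, coefficient by coefficient,
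$$(\fh/D\fh)(t)\geq\bigl(bt-1-(2b-3)t^2\bigr)\,\mathcal U(t).$$

Take $t=1/4$. The first factor on the right is $(2b-13)/16\geq1$. By the Poincar\'e-Birkhoff-Witt theorem, the second is the finite product
$$\mathcal U(t)=\prod_j(1-t^j)^{-\dim(\fn_\ell)_j}\geq\exp(\fn_\ell(t)).$$
Since $\fh/D\fh\subset\fn_{\ell+1}$, we obtain $\fn_{\ell+1}(1/4)\geq\exp(\fn_\ell(1/4))$. As $\fn_1(1/4)=b/4$, it follows that
$$\dim\fn_\ell\geq\fn_\ell(1/4)\geq\exp_{\ell-1}(b/4).$$
Finally, if $\nu$ is the class of $\fn_\ell$, then $\fn_\ell(1/4)\leq\sum_{j=1}^\nu(b/4)^j\leq b^\nu$. This gives the second inequality. $\square$

\subsection{A K\"ahler example}\label{stover}

The dependence on $\ell$ cannot be removed from \ref{nocover}. This is shown by the following example, which is not used elsewhere.

Let $X$ be Stover's ball quotient surface [St 14]. We take from [DR 14] the following facts. The surface has irregularity $7$ and no fibration onto a curve of genus at least $2$. The simple group $U_3(3)$ acts on it. The resulting representation on $H^0(\Omega^1_X)$ is the one given by the embedding $U_3(3)\subset G_2$, so its exterior square is the sum of two irreducible summands, of dimensions $7$ and $14$. The kernel of $\Lambda^2H^0(\Omega^1_X)\to H^0(K_X)$ is the summand of dimension $7$.

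\begin{proposition} For each $\ell\geq2$, the group $\pi_1(X)$ has a torsion-free nilpotent quotient with $b=14$, of derived length at most $\ell$ and of class $2^\ell-1$.
\end{proposition}

{\bf Proof:} By [DGMS 75], $\gr\pi_1(X)\otimes\bC$ is the quadratic Lie algebra dual to the cup product on $H^1(X,\bC)$. It therefore surjects onto the Lie algebra $\ff$ with generators $V:=H^0(\Omega^1_X)^*$ whose relations are the summand of dimension $14$ of $\Lambda^2V$.

Triality gives a $\bZ/3\bZ$-grading $\mathfrak{so}_8=\fs_0\oplus\fs_1\oplus\fs_2$. Here $\fs_0$ is of type $G_2$, and $\fs_1\cong\fs_2\cong V$. We have $[\fs_1,\fs_0]=\fs_1$, and the invariance of the Killing form gives $[\fs_1,\fs_2]=\fs_0$. We also have $[\fs_1,\fs_1]=\fs_2$. Otherwise $\fs_1$ would be abelian, and so would $\fs_2$, which is its image under a diagram involution. The grading would then lift to a $\bZ$-grading, defined by a non-zero central element of $\fs_0$; but $\fs_0$ is simple.

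So the infinite-dimensional algebra $\bigoplus_{j\geq1}\fs_{j\bmod3}\,t^j$ is generated in degree one. Its bracket $\Lambda^2\fs_1\to\fs_2$ is equivariant, hence kills the summand of dimension $14$. This algebra is thus a quotient of $\ff$. It follows that, for each $s$, the largest torsion-free quotient of $\pi_1(X)/C^{s+1}\pi_1(X)$ has class exactly $s$. Take $s=2^\ell-1$, and use the inclusion $D^\ell\subset C^{2^\ell}$. $\square$

\subsection{Question.}

\begin{question} Let $X$ be a compact K\"ahler manifold with no fibration onto a curve of genus at least $2$. Is the class of the torsion-free nilpotent quotients of $\pi_1(X)$ of derived length $\ell$ at most $C^\ell$, for a constant $C=C(X)$?
\end{question}

By \S\ref{stover} such a bound would be of the right order. By \ref{lower}, it cannot follow from the quadratic presentation of the Malcev algebra and the Castelnuovo-de Franchis condition alone.

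\section{Bibliography}

\noindent [A 97] D. Arapura. Geometry of cohomology support loci for local systems I. J. Alg. Geom. 6 (1997), 563-597.

\noindent [AFPRW 19] M. Aprodu, G. Farkas, \c S. Papadima, C. Raicu, J. Weyman. Koszul modules and Green's conjecture. Inv. Math. 218 (2019), 657-720.

\noindent [AFPRW 22] M. Aprodu, G. Farkas, \c S. Papadima, C. Raicu, J. Weyman. Topological invariants of groups and Koszul modules. Duke Math. J. 171 (2022), 2013-2046.

\noindent [AN 99] D. Arapura, M. Nori. Solvable fundamental groups of algebraic varieties and K\"ahler manifolds. Comp. Math. 116 (1999), 173-188.

\noindent [Bl 57] N. Blackburn. On prime-power groups in which the derived group has two generators. Proc. Cambridge Phil. Soc. 53 (1957), 19-27.

\noindent [Bru 03] A. Brudnyi. Solvable quotients of K\"ahler groups. Michigan Math. J. 51 (2003), 477-490.

\noindent [BS 74] J. Brian\c con, H. Skoda. Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\bC^n$. C. R. Acad. Sci. Paris 278 (1974), 949-951.

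\noindent [Ca 01] F. Campana. Ensembles de Green-Lazarsfeld et quotients r\'esolubles des groupes de K\"ahler. J. Alg. Geom. 10 (2001), 599-622.

\noindent [Ca 09] F. Campana. Quotients r\'esolubles ou nilpotents des groupes de K\"ahler orbifoldes. arXiv:0903.0560.

\noindent [Cat 91] F. Catanese. Moduli and classification of irregular K\"ahler manifolds with Albanese general type fibrations. Inv. Math. 104 (1991), 263-289.

\noindent [De 10] T. Delzant. L'invariant de Bieri-Neumann-Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes. Math. Ann. 348 (2010), 119-125.

\noindent [DGMS 75] P. Deligne, P. Griffiths, J. Morgan, D. Sullivan. Real homotopy theory of K\"ahler manifolds. Inv. Math. 29 (1975), 245-274.

\noindent [DR 14] A. D\v zambi\'c, X. Roulleau. On the cohomology of Stover surface. arXiv preprint (2014).

\noindent [E 95] D. Eisenbud. Commutative algebra with a view toward algebraic geometry. GTM 150. Springer (1995).

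\noindent [Ga 81] O. Gabber. The integrability of the characteristic variety. Amer. J. Math. 103 (1981), 445-468.

\noindent [GS 64] E. Golod, I. Shafarevich. On the class field tower. Izv. Akad. Nauk SSSR 28 (1964), 261-272.

\noindent [Li 26] Y. Liu. A Lefschetz alternative for real characters on smooth quasi-projective varieties. arXiv:2611.11195.

\noindent [LT 08] M. Lejeune-Jalabert, B. Teissier. Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e. Ann. Fac. Sci. Toulouse 17 (2008), 781-859.

\noindent [M 78] J. Morgan. The algebraic topology of smooth algebraic varieties. Publ. Math. IHES 48 (1978), 137-204. Correction: 64 (1986), 185.

\noindent [No 54] K. Nomizu. On the cohomology of compact homogeneous spaces of nilpotent Lie groups. Ann. Math. 59 (1954), 531-538.

\noindent [PS 04] \c S. Papadima, A. Suciu. Chen Lie algebras. Int. Math. Res. Not. (2004), 1057-1086.

\noindent [Ro 96] D. Robinson. A course in the theory of groups. GTM 80. Springer (1996).

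\noindent [Rog 24] V. Rogov. The Bieri-Neumann-Strebel sets of quasi-projective groups. arXiv preprint (2024).

\noindent [St 14] M. Stover. Hurwitz ball quotients. Math. Z. 278 (2014), 75-91.

\end{document}
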